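\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\EC}{\mathrm{EC}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}

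\title{A short proof of three quantitative central limit theorems\\
for the unbounded excursion component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Liu, Shao and Xu proved Berry--Esseen bounds for the volume, surface
area and Euler characteristic of the unbounded excursion component of a smooth
Gaussian field. We give a shorter proof that treats the three functionals
together. The main simplification concerns the positivity of the limiting
variance. If this variance vanished, no decaying Cameron--Martin shift could
change the functional. But raising the field on a large box and then making one
hole changes all three. The moment estimates come from a single stability
lemma, because each functional is an integral of Euler characteristics of
slices. The proof gives the full theorem, with a weaker decay assumption for the
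surface area and without the additional hypothesis that the kernel is
nonnegative.
\end{abstract}

\section{Introduction}

\subsection{Background}
Let $f=q*W$ be a smooth stationary Gaussian field on $\R^d$, $d\ge2$, with
rapidly decaying nonnegative correlations. Its excursion sets $\{f\ge\ell\}$
undergo a percolation transition at a level $\ell_c$. All components are bounded
when $\ell>\ell_c$, and exactly one is unbounded when $\ell<\ell_c$; see
\cite{MV,Sev22,Sev24}. We consider the volume, surface area and Euler
characteristic of the unbounded component in $\Lambda_n=[-n,n]^d$. These
functionals are nonlocal, since no bounded region determines whether a point is
connected to infinity.

\subsection{Limit behaviours of excursion sets}
McAuley \cite{McA} proved central limit theorems for the three functionals,
assuming that large bounded components are rare. He showed that the limiting
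variance is positive when $q\ge0$ and $\ell<-\ell_c$, with $d=2$ for the Euler
characteristic. In \cite{McB} he obtained positivity for $\ell<\ell_c$, and a
rate of convergence, in the case of the volume. Cheng, Liu, Shao and Xu
\cite{CLSX} then proved positivity in the remaining cases with $q\ge0$, together
with Berry--Esseen bounds that reach the order $n^{-d/2}$.

The longest part of \cite{CLSX} is the proof of positivity. Following
\cite{BMM,McA}, it reduces the problem to showing that the mean density of the
functional is not constant in $\ell$. This is delicate for the Euler
characteristic, which has no sign. It is settled there by a study of very low
levels, using mass transport, Alexander duality, Kac--Rice estimates and
subcritical sharpness.

\subsection{Our contributions}
We reprove the theorems of \cite{CLSX} with two simplifications.

First, we need no information about mean densities. We show that a vanishing
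limiting variance forces the total effect of every decaying Cameron--Martin
shift to vanish \emph{almost surely}. It is then enough to find two shifts whose
effects differ with positive probability, and one pair of shifts serves for all
three functionals.

Second, the three functionals are integrals of the Euler characteristic of the
unbounded component intersected with points, segments and cubes. These integers
are exactly preserved by most small perturbations. One estimate therefore
replaces the three separate ones that \cite{CLSX} derives from \cite{McA}.

Apart from classical results, our only input is the theorem of Gass and Stecconi
\cite{GS} on the number of critical points in a unit cube, which is also used in
\cite{CLSX}. Table~\ref{tab} compares the two proofs.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabularx}{\textwidth}{@{}lXX@{}}
\toprule
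Step & In \cite{CLSX} & Here\\
\midrule
Normal approximation & Exchangeable-pair theorem of \cite{Zhang}
 & The same idea, directly from Stein's equation\\
Resampling estimates & Three arguments, based on lemmas of \cite{McA}
 & Lemma~\ref{lem:pert}, proved in full\\
Variance, volume & Quoted from \cite{McB}
 & Lemmas~\ref{lem:rigid} and~\ref{lem:hole}\\
Variance, surface area & Comparison of mean densities & The same two lemmas\\
Variance, Euler characteristic
 & Comparison of mean densities, and nonvanishing of the density at low levels
 & The same two lemmas\\
\bottomrule
\end{tabularx}
\caption{The two proofs.}\label{tab}
\end{table}

Several ideas are borrowed. Theorem~\ref{thm:general} and its application to
sums are due to \cite{CLSX}. They belong to the resampling approach of
\cite{Cha,LRP}, and the monotonicity argument in the proof comes from
\cite{SZ,Zhang}. Combining topological stability with the rarity of large
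bounded components is the strategy of \cite{McA}. Lemma~\ref{lem:prob}(a) is a
quantitative Bulinskaya lemma as in \cite{NS16}, and the theorems of Rolle and
Crofton are used to bound moments of level sets in \cite{Arm}.
Lemma~\ref{lem:rigid} is a Gaussian analogue of the add-one cost criterion of
Penrose and Yukich \cite{PY}. Lemma~\ref{lem:hole} combines the barrier method
of \cite{NS09} with a shift of the kind used in \cite{BMM}. A shift that fills a
box while preserving connections far away also appears in \cite{Sev24}.

The results are stated in Section~\ref{sec:main} and the lemmas in
Section~\ref{sec:aux}. Their proofs occupy Sections~\ref{sec:proofs}
and~\ref{sec:auxproofs}. Section~\ref{sec:var} treats the variance.

\section{Main Results}\label{sec:main}
We write $\br x=1+|x|$, $\|Y\|_p=(\E|Y|^p)^{1/p}$, and $\dK$ for the Kolmogorov
distance. The variable $Z$ is standard normal, with distribution function
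$\Phi$. Constants $c,C>0$ may change from line to line.

\subsection{A general Berry--Esseen bound}
Let $X=(X_i)_{i\ge1}$ have independent coordinates and let $X'$ be an
independent copy. For a function $G$ of these variables, let $G^{(j)}$ be the
result of substituting $X_j'$ for $X_j$, and put $D_jG=G-G^{(j)}$. Note that
$D_jD_j=D_j$.

\begin{theorem}\label{thm:general}
Let $1<s\le2$ and $1/p+1/r=1/s$, with $p,r\in(1,\infty)$. If $H=H(X)$ has
variance $\sigma^2\in(0,\infty)$, then
\[
 \dK\Big(\frac{H-\E H}{\sigma},Z\Big)\le\frac{10\,\mathcal Q}{\sigma^2},
 \qquad
 \mathcal Q=\Big\{\sum_j\Big(\sum_i\|D_iH\|_p\|D_jD_iH\|_r\Big)^s\Big\}^{1/s}.
\]
\end{theorem}

\subsection{Berry--Esseen theorem for the three functionals}
Let $W$ be white noise on $\R^d$, $d\ge2$, and let $q$ be real and even with
$\|q\|_{L^2}=1$. The field $f=q*W$ has covariance $K=q*q$. We work under the
standing assumption of \cite{CLSX}.

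\begin{assumption}\label{ass}
For some integer $k\ge4$ and some $\epsilon_0>0$ and $\beta>d$:
\begin{enumerate}[label=(M\arabic*),nosep]
\item $K\in C^{2k+\epsilon_0}$.
\item $q\in C^3$, and its derivatives of order at most $3$ are in $L^2$.
\item $|\partial^\alpha q(x)|\le C\br x^{-\beta}$ for $|\alpha|\le2$.
\item $q$ has the symmetries of the cube, $K\ge0$, and $q\ge0$ if $d\ge3$.
\item The level $\ell<\ell_c$ is fixed, and the probability that a bounded
component of $\{f\ge\ell\}$ of diameter greater than $n$ meets $\Lambda_1$
decays faster than every power of $n$.
\end{enumerate}
\end{assumption}

From (M4) we use only that $K\ge0$. From $\ell<\ell_c$ we use only that an
unbounded component exists almost surely.

For a function $g$, let $\cE(g)$ be the union of the unbounded components of
$\{g\ge\ell\}$. Write $\chi$ for the Euler characteristic. Fix
$\star\in\{\Vol,\SA,\EC\}$, and define the functional $H_n$ and an exponent $m$
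by
\[
\begin{array}{c|ccc}
\star&\Vol&\SA&\EC\\ \hline
H_n(g)&\Vol(\Lambda_n\cap\cE(g))&\mathcal H^{d-1}(\Lambda_n\cap\partial\cE(g))
 &\chi(\Lambda_n\cap\cE(g))\\
m&\infty&8&k-1
\end{array}
\]

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, let $1<s\le2$ and suppose that
\begin{equation}\label{eq:beta}
 \beta\Big(\frac1s-\frac2m\Big)>3d.
\end{equation}
Then, for all large $n$,
\[
 \dK\Big(\frac{H_n(f)-\E H_n(f)}{\sqrt{\Var H_n(f)}},Z\Big)\le Cn^{-d(1-1/s)}.
\]
For $\star=\EC$, the left side is also at least $cn^{-d/2}$.
\end{theorem}

\begin{proposition}\label{prop:var}
Under Assumption~\ref{ass}, if $\beta(1-2/m)>3d$, then
$(2n)^{-d}\Var H_n(f)$ converges to a limit $\sigma_\star^2\in(0,\infty)$.
\end{proposition}

\begin{remark}
Theorem~\ref{thm:main} contains the three theorems of \cite{CLSX}. For the
volume, \eqref{eq:beta} reads $\beta>3sd$. For the Euler characteristic it reads
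$k-1>2s$ and $\beta>3sd(k-1)/(k-1-2s)$. These are the conditions in \cite{CLSX}.
For the surface area it reads $\beta>12sd/(4-s)$, a threshold of at most $6sd$.
The threshold in \cite{CLSX} is $3sd(3k'-1)/(k'-2s)$ with $k'=k(k+1)/2-2$, which
exceeds $9sd$. Taking $s=1$ in this comparison shows that
Proposition~\ref{prop:var} contains both variance propositions of \cite{CLSX}.
\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}
Assumption~\ref{ass} is in force from now on. Put $B_w=w+[0,1]^d$ for $w\in\Z^d$
and $I_n=\{-n,\dots,n-1\}^d$. The restrictions $X_v=W|_{B_v}$ are independent,
and $f^{(v)}$ and $D_v$ refer to these coordinates.

\subsection{Standard facts}
By (M1), $f$ is almost surely $C^k$, and $\|f\|_{C^4(B_0)}$ has Gaussian tails
by the Borell--TIS inequality. The vector
$(\partial^\alpha f(x))_{|\alpha|\le k}$ is nondegenerate, because $f$ has a
spectral density and a nonzero polynomial vanishes only on a null set. We also
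use the following results.

\begin{enumerate}[label=(F\arabic*)]
\item \emph{Morse theory on cubes} \cite[Chapters 6, 9 and 11]{AT}. Almost
surely, $A\mapsto\chi(A\cap\cE(f))$ satisfies inclusion--exclusion on finite
unions of faces of the cubes $B_w$. For such a face $P$, the Euler
characteristic of any union of components of $P\cap\{f\ge\ell\}$ is bounded in
absolute value by $C$ times the total number of critical points of the
restrictions of $f$ to the faces of $P$, vertices included.
\item \emph{Critical points} \cite[Theorem 1.2]{GS}. If a Gaussian field is
$C^{j+1}$ and its derivatives of order at most $j$ form a nondegenerate vector
at each point, then its number of critical points in a compact set has a finite
$j$th moment.
\item \emph{Cameron--Martin formula} \cite[Chapters 3 and 14]{Jan}. For
$h\in L^2(\R^d)$ let $e(h)=\exp(W(h)-\frac12\int h^2)$. Then
$\E F(f+q*h)=\E[F(f)e(h)]$ whenever $F\ge0$ or $F(f)\in L^2$. As $h$ ranges over
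a dense subspace of $L^2(\R^d)$, the variables $e(h)$ span a dense subspace of
$L^2(\sigma(W))$.
\end{enumerate}

Let $\cS$ be the space of measurable $h$ with
$\sup_x\br x^\beta|h(x)|<\infty$. It is dense in $L^2(\R^d)$, and closed under
convolution because $\beta>d$. By (M3), $\partial^\alpha K\in\cS$ for
$|\alpha|\le4$, and $\partial^\alpha(q*h)\in\cS$ for $h\in\cS$ and
$|\alpha|\le2$.

\subsection{Stability on boxes}
A \emph{box} is a product of $d$ compact intervals in some orthonormal
coordinates. Intervals may be degenerate, so points and segments are boxes.
Faces are closed and include the box itself. We write $\nabla_F$ for the
gradient along a face $F$, which is zero if $F$ is a vertex, and $P^+$ for the
closed $1$-neighbourhood of $P$. Set
\[
 \chi_P(g)=\chi(P\cap\cE(g)).
\]
Call a pair $(g,g')$ of $C^1$ functions on $\R^d$ \emph{stable on $P$} if, for
every face $F$ of $P$ and every $x\in F$,
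\[
 (g(x)-\ell)(g'(x)-\ell)\le0
 \quad\Longrightarrow\quad\nabla_Fg(x)\cdot\nabla_Fg'(x)>0 .
\]
This condition is symmetric in $g,g'$ and is inherited by the faces of $P$.

\begin{lemma}\label{lem:flow}
Let $(g,g')$ be stable on $P$, and let $S=P\cap\{g\ge\ell\}\cap\{g'\ge\ell\}$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $S\cap\cE(g)=S\cap\cE(g')$, then $\chi_P(g)=\chi_P(g')$.
\item If $P$ has dimension $d$ and $x\in S\cap\cE(g)$, then the component of $x$
in $\{g'\ge\ell\}$ meets $\partial P$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:prob}
Let $g=f+\rho$ with $\rho\in C^4$ deterministic. The following hold with $C$
depending only on the law of $f$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For every box $P$, random $C^1$ function $g'$, $M\ge1$ and $0<\delta\le1$,
the event
\[
 \big\{(g,g')\text{ is not stable on }P,\quad
 \|g\|_{C^2(P^+)}\le M,\quad \|g-g'\|_{C^1(P)}\le\delta\big\}
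\]
has probability at most $C(1+\diam P)^dM^{d+1}\delta$.
\item If $P$ is a segment of length at most $\sqrt d$, then
$\|\chi_P(g)\|_8\le C(1+\|\rho\|_{C^4(P)})$.
\end{enumerate}
\end{lemma}

\subsection{Moment estimates}
The \emph{test boxes} in $B_w$ are its points if $\star=\Vol$, its points and
segments if $\star=\SA$, and its faces if $\star=\EC$.

\begin{lemma}\label{lem:slice}
There are signed measures $\nu_{n,w}$ on the test boxes in $B_w$, with uniformly
bounded total variation, such that almost surely
\begin{equation}\label{eq:slice}
 H_n(f)=\sum_{w\in I_n}\xi_{n,w}(f),\qquad\text{where}\quad
 \xi_{n,w}(g)=\int\chi_P(g)\,\nu_{n,w}(dP).
\end{equation}
If $w\in I_{n-1}$ or $\star\ne\EC$, then $\nu_{n,w}$ is the translate $\nu_w$ of
a fixed measure $\nu_0$, and we write $\xi_w$ for $\xi_{n,w}$. In general
$\nu_{n,w}-\nu_w$ is carried by boxes in $\partial\Lambda_n$. Moreover,
$\|\chi_P(f)\|_m\le C$ for all test boxes $P$.
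\end{lemma}

By absolute continuity, \eqref{eq:slice} also holds for $f^{(v)}$ and for
$f+q*h$, $h\in\cS$.

\begin{lemma}\label{lem:pert}
Let $1\le r<m$ and $0<\gamma<\beta(1/r-1/m)$. Let $g$ be either $f^{(v)}$, or
$f+q*h(\cdot-v)$ with $h\in\cS$ fixed. Then, uniformly in $n$, $w\in I_n$ and
$v\in\Z^d$,
\[
 \|\xi_{n,w}(g)-\xi_{n,w}(f)\|_r\le C\br{v-w}^{-\gamma}.
\]
\end{lemma}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $\mathcal F_j=\sigma(X_1,\dots,X_j)$. The martingale differences of a
function $G(X)$ are $\E[D_jG\mid\mathcal F_j]$. Martingale differences
$\Delta_j$ are orthogonal in $L^2$ and satisfy the von Bahr--Esseen inequality
$\E|\sum\Delta_j|^s\le2\sum\E|\Delta_j|^s$ \cite{vBE}. Hence, for $G\in L^s$ and
$G_1,G_2\in L^2$,
\begin{equation}\label{eq:mart}
 \|G-\E G\|_s^s\le2\sum_j\|D_jG\|_s^s,\qquad
 |\Cov(G_1,G_2)|\le\sum_j\|D_jG_1\|_2\|D_jG_2\|_2 .
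\end{equation}

We may assume $\E H=0$, $\sigma=1$ and $\mathcal Q<\infty$. Fix $z$, and let
$\phi$ be the bounded solution of $\phi'(x)-x\phi(x)=\one_{x\le z}-\Phi(z)$.
Then $|\phi'|\le1$, and $x\phi(x)$ is increasing with values in $[-1,1]$
\cite[Lemma 2.3]{CGS}. Thus $\psi(x)=x\phi(x)+\one_{x>z}$ is increasing,
$|\psi|\le2$, and $|\phi'(x)-\phi'(y)|\le|\psi(x)-\psi(y)|$. Integration gives
\begin{equation}\label{eq:taylor}
 |\phi(x)-\phi(y)-(x-y)\phi'(x)|\le(x-y)(\psi(x)-\psi(y)).
\end{equation}

Put $Y_i=\E[H\mid\mathcal F_i]$ and
$U_i=D_iY_i=\E[D_iH\mid\mathcal F_i,X_i']$, so that
$\E[U_i\mid X]=Y_i-Y_{i-1}$. For an integer $t$, define
\[
 A_i=\E[U_iD_iH\mid X],\quad B_i=\E[|U_i|D_iH\mid X],\quad
 A=\sum_{i\le t}A_i,\quad B=\sum_{i\le t}B_i .
\]
Exchanging $X_i$ and $X_i'$ swaps $H$ with $H^{(i)}$ and changes the sign of
$U_i$. Therefore
\begin{align*}
 \E[Y_t\phi(H)]&=\tfrac12\sum_{i\le t}\E\big[U_i(\phi(H)-\phi(H^{(i)}))\big],\\
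 \E[B\psi(H)]&=\tfrac12\sum_{i\le t}
 \E\big[|U_i|D_iH\,(\psi(H)-\psi(H^{(i)}))\big].
\end{align*}
The same identities, with $\phi$ replaced by the identity map and $\psi$ by $1$,
give $\E A=2\E Y_t^2$ and $\E B=0$. By \eqref{eq:taylor},
$|\E[Y_t\phi(H)]-\frac12\E[A\phi'(H)]|\le\E[B\psi(H)]$, and so
\begin{equation}\label{eq:stein}
 \big|\E[Y_t\phi(H)]-\E Y_t^2\;\E\phi'(H)\big|
 \le\tfrac12\|A-\E A\|_s+2\|B-\E B\|_s .
\end{equation}

For $j\ne i$ we have $D_j(U_iD_iH)=(D_jU_i)D_iH+U_i^{(j)}D_jD_iH$. Jensen's
inequality gives $\|U_i\|_p\le\|D_iH\|_p$ and
$\|D_jU_i\|_r\le\|D_jD_iH\|_r$, where $D_jU_i=0$ if $j>i$. By H\"older's
inequality,
\[
 \|D_jA_i\|_s\le2\|D_iH\|_p\|D_jD_iH\|_r .
\]
This also holds for $j=i$, because $\|D_iA_i\|_s\le2\|A_i\|_s$. It holds for
$B_i$ as well, because $|D_j|U_i||\le|D_jU_i|$. By \eqref{eq:mart}, both norms
on the right of \eqref{eq:stein} are at most $4\mathcal Q$. As $t\to\infty$,
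$Y_t\to H$ in $L^2$, and the left side tends to $|\PP(H\le z)-\Phi(z)|$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\theta=(1/s-2/m)/3$. By \eqref{eq:beta} we can choose
$\gamma\in(d,\beta\theta)$. Define $p,r$ by $1/p=1/m+\theta$ and
$1/r=1/m+2\theta$, so that $1/p+1/r=1/s$. We omit the argument $f$.
Lemma~\ref{lem:pert} gives
\[
 \|D_i\xi_{n,w}\|_p\le C\br{i-w}^{-\gamma},\qquad
 \|D_i\xi_{n,w}\|_r\le C\br{i-w}^{-2\gamma}.
\]
The first bound yields $\|D_iH_n\|_p\le C$. The second yields, for all
$i,j\in\Z^d$,
\[
 \|D_jD_i\xi_{n,w}\|_r\le2\min\{\|D_i\xi_{n,w}\|_r,\|D_j\xi_{n,w}\|_r\}
 \le C\br{i-w}^{-\gamma}\br{j-w}^{-\gamma}.
\]
Hence $\mathcal Q^s\le C\sum_jb_j^s$ with $b_j=\sum_{w\in I_n}\br{j-w}^{-\gamma}$.
Since $b_j\le C$ and $\sum_jb_j\le Cn^d$, we get $\mathcal Q\le Cn^{d/s}$.
Proposition~\ref{prop:var} gives $\Var H_n\asymp n^d$, and the upper bound
follows from Theorem~\ref{thm:general}.

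The Euler characteristic is an integer, so it never lies in the interval
$(\lfloor\E H_n\rfloor,\lfloor\E H_n\rfloor+1)$. The normal law with the same
mean and variance gives this interval mass at least $cn^{-d/2}$. This proves the
lower bound. \qed

\section{Proofs of the auxiliary lemmas}\label{sec:auxproofs}

\subsection{Proofs of Lemmas~\ref{lem:flow} and~\ref{lem:prob}}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
We construct a deformation retraction of $P\cap\{g\ge\ell\}$ onto $S$ that maps
each face of $P$ into itself. Let $\Gamma=P\cap\{(g-\ell)(g'-\ell)\le0\}$. For
$x\in\Gamma$, let $F$ be the smallest face containing $x$, and put
$v_x=\nabla_Fg(x)$. By stability, $v_x\cdot\nabla g>0$ and
$v_x\cdot\nabla g'>0$ on a ball around $x$. Take the ball so small that it meets
only faces containing $F$. Since $\Gamma$ is compact, a partition of unity gives
a smooth compactly supported vector field $V$, tangent to every face, such that
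\[
 V\cdot\nabla g\ge c\quad\text{and}\quad V\cdot\nabla g'\ge c
 \qquad\text{on }\Gamma .
\]
Its forward flow preserves each face, and also $P\cap\{g\ge\ell\}$ and
$P\cap\{g'\ge\ell\}$. A trajectory starting in $P\cap\{g\ge\ell>g'\}$ stays in
$\Gamma$ until it reaches $\{g'=\ell\}$. It does so in bounded time, and
transversally. The hitting time of $S$ is therefore finite and continuous on
$P\cap\{g\ge\ell\}$. Stopping the flow at that time gives the retraction.

(a) Points move within their components of $\{g\ge\ell\}$, so $P\cap\cE(g)$
deformation retracts onto $S\cap\cE(g)$. By symmetry, $P\cap\cE(g')$ deformation
retracts onto the same set.

(b) The component of $x$ in $\{g\ge\ell\}$ is unbounded, so its component in the
compact set $P\cap\{g\ge\ell\}$ meets $\partial P$. The image of the latter
under the retraction is a connected subset of $S$ that contains $x$ and meets
$\partial P$.
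\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prob}]
(a) Suppose that the two norm bounds hold and that stability fails at a point
$x$ of a $j$-dimensional face $F$. Then $|g(x)-\ell|\le\delta$. Also
$|\nabla_Fg|^2\le\nabla_Fg\cdot\nabla_F(g-g')$ at $x$, so
$|\nabla_Fg(x)|\le C\delta$. Consequently
\[
 |g(y)-\ell|+|\nabla_Fg(y)|\le CM\delta
\]
for all $y$ in the affine span of $F$ with $|y-x|\le\delta$. These points form a
set of $j$-dimensional measure $c\delta^j$. For fixed $y$, the displayed event
has probability at most $C(M\delta)^{j+1}$, since $(g(y),\nabla_Fg(y))$ has a
density bounded independently of $\rho$, $y$ and $F$. Apply Markov's inequality
to the measure of the set of such $y$ in $P^+$. The face $F$ contributes
probability at most $C\delta^{-j}(1+\diam P)^j(M\delta)^{j+1}$. Now sum over the
faces.

(b) Let $N$ be the number of zeros of $g-\ell$ on $P$, so that
$0\le\chi_P(g)\le N+1$. Cut $P$ into $j$ equal pieces. If $N>3j$, one piece
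contains four zeros. By Rolle's theorem, the $i$th derivative of $g-\ell$ along
$P$ vanishes somewhere in that piece for each $0\le i\le3$. If
$\|g\|_{C^4(P)}\le M$, this derivative is then at most $CMj^{i-4}$ in absolute
value at the left endpoint of the piece. The four derivatives have a bounded
joint density, so
\[
 \PP(N>3j)\le Cj\cdot M^4j^{-10}+\PP(\|g\|_{C^4(P)}>M).
\]
Take $M=\lambda j^{1/8}$ with $\lambda=1+\|\rho\|_{C^4(P)}$. Then
$\PP(N>3j)\le C\lambda^4j^{-17/2}$, and hence $\E N^8\le C\lambda^4$.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:slice} and~\ref{lem:pert}}

\begin{proof}[Proof of Lemma~\ref{lem:slice}]
For the volume, take $\xi_w=\int_{B_w}\chi_{\{x\}}\,dx$.

For the surface area, apply Lemma~\ref{lem:prob}(a) with $g'=g=f$, and let
$\delta\to0$ and then $M\to\infty$. This shows that $\ell$ is almost surely a
regular value of $f$ on every face of a given box. In particular
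$\partial\cE(f)=\cE(f)\cap\{f=\ell\}$ is a $C^1$ hypersurface. For a given
segment $P=[x,y]$, counting the endpoints of the intervals that form
$P\cap\cE(f)$ gives, almost surely,
\[
 \#(P\cap\partial\cE(f))=2\chi_P(f)-\chi_{\{x\}}(f)-\chi_{\{y\}}(f).
\]
Crofton's formula \cite[3.2.26]{Fed} states that the area of a Borel subset
$\Sigma$ of a $C^1$ hypersurface is $\int\#(L\cap\Sigma)\,dL$, where $dL$ is a
suitably normalised invariant measure on lines. We therefore define $\xi_w$ by
integrating the right side above, with $P=L\cap B_w$, over the lines that meet
$B_w$. These lines have finite total measure. By Fubini's theorem,
$\xi_w(f)=\mathcal H^{d-1}(B_w\cap\partial\cE(f))$ almost surely. The boundaries
of the cubes almost surely carry no area, since $\PP(f(x)=\ell)=0$ for each $x$.
This gives \eqref{eq:slice}, and the moment bound is Lemma~\ref{lem:prob}(b).

For the Euler characteristic, cut $\Lambda_n$ along the lattice hyperplanes, one
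coordinate at a time. By (F1), \eqref{eq:slice} holds with
\[
 \xi_{n,w}=\sum_{J\subseteq\{j\,:\,w_j<n-1\}}(-1)^{|J|}\,
 \chi_{B_w\cap\{x_j=w_j+1\text{ for all }j\in J\}} .
\]
The moment bound follows from (F1) and (F2), applied on each face.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
By stationarity we take $v=0$. By Minkowski's inequality it is enough to bound
$\|\chi_P(g)-\chi_P(f)\|_r$ uniformly over test boxes $P\subseteq B_w$. In both
cases, the law of $g$ has a density with respect to that of $f$, and this
density has all moments. By H\"older's inequality, $g$ satisfies the decay in
(M5), and $\|\chi_P(g)\|_{m'}\le C$ for each fixed $m'\in(r,m)$. So we may
assume that $R=\br w$ is large.

Fix a small $\epsilon>0$ and put $Q=w+\Lambda_{R^\epsilon}$. The following hold
outside an event whose probability decays faster than every power of $R$:
\begin{enumerate}[label=(\roman*),nosep]
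\item no bounded component of $\{f\ge\ell\}$ or $\{g\ge\ell\}$ meets both $B_w$
and $\partial Q$;
\item $\|f\|_{C^2(Q^+)}\le R^\epsilon$;
\item $\|g-f\|_{C^1(Q)}\le R^{-\beta+\epsilon}$.
\end{enumerate}
Here (i) follows from (M5) and (ii) from the Gaussian tails. For the
deterministic shift, (iii) follows from the decay of $q*h$ and its gradient. For
resampling, $\partial^\alpha(g-f)(x)$ is centred Gaussian with variance
$2\int_{B_0}|\partial^\alpha q(x-y)|^2dy\le C\br x^{-2\beta}$ when
$|\alpha|\le2$. The Sobolev embedding $W^{2,a}\subset C^1$ on unit cubes gives
$\E\|g-f\|_{C^1(Q)}^a\le C_aR^{d\epsilon-a\beta}$ for every $a>d$, and (iii)
follows from Markov's inequality.

By Lemma~\ref{lem:prob}(a), outside an event of probability
$CR^{-\beta+(2d+2)\epsilon}$, property (i) holds and $(f,g)$ is stable on both
$P$ and $Q$. Assume this, and let $x\in P$ satisfy $f(x),g(x)\ge\ell$.
Lemma~\ref{lem:flow}(b) for $Q$, together with (i), shows that $x\in\cE(f)$ if
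and only if $x\in\cE(g)$. Lemma~\ref{lem:flow}(a) then gives
$\chi_P(f)=\chi_P(g)$. By H\"older's inequality,
\[
 \|\chi_P(g)-\chi_P(f)\|_r\le CR^{-(\beta-(2d+2)\epsilon)(1/r-1/m')}.
\]
Take $\epsilon$ small and $1/m'$ close to $1/m$.
\end{proof}

\section{Variance of the three functionals}\label{sec:var}
We prove Proposition~\ref{prop:var}. Its hypothesis implies that $\beta>3d$ and
that Lemma~\ref{lem:pert} holds with $r=2$ and some $\gamma>d$.

We use the following consequence of dominated convergence twice. If
$|c_n(v,w)|\le C\br{v-w}^{-\gamma}$ for $v,w\in I_n$, and $c_n(v,w)=c(w-v)$ for
$v,w\in I_{n-1}$, then
\begin{equation}\label{eq:avg}
 (2n)^{-d}\sum_{v,w\in I_n}c_n(v,w)\longrightarrow\sum_{w\in\Z^d}c(w).
\end{equation}
By \eqref{eq:mart} and Lemma~\ref{lem:pert}, this applies to
$c_n(v,w)=\Cov(\xi_{n,v}(f),\xi_{n,w}(f))$. Hence the limit $\sigma_\star^2$
exists and is finite. Its positivity is immediate from Lemmas~\ref{lem:rigid}
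and~\ref{lem:hole} below.

\subsection{A criterion for positivity}

\begin{lemma}\label{lem:rigid}
If $\sigma_\star^2=0$, then $H_n(f+q*h)-H_n(f)\to0$ in $L^2$ for every
$h\in\cS$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:pert}, $G_n(h)=H_n(f+q*h)-H_n(f)$ converges in $L^2$ to
\[
 G(h)=\sum_{w\in\Z^d}\big(\xi_w(f+q*h)-\xi_w(f)\big).
\]
Put $h_v=h(\cdot-v)$ and $S_n=\sum_{v\in I_n}e(h_v)$. Since
\[
 \Cov(e(h_v),e(h_w))=\exp\Big(\int h_vh_w\Big)-1=O(\br{v-w}^{-\beta}),
\]
we have $\Var S_n\le Cn^d$. By (F3),
\[
 \Cov(e(h_v),\xi_{n,w}(f))=\E[\xi_{n,w}(f+q*h_v)-\xi_{n,w}(f)].
\]
Lemma~\ref{lem:pert} and \eqref{eq:avg} now give
$(2n)^{-d}\Cov(S_n,H_n(f))\to\E G(h)$. As $\Var H_n(f)=o(n^d)$, the
Cauchy--Schwarz inequality shows that $\E G(h)=0$ for every $h\in\cS$.

For $h'\in\cS$, (F3) gives $\E[G_n(h)e(h')]=\E G_n(h+h')-\E G_n(h')$. Letting
$n\to\infty$, we find that $G(h)$ is orthogonal to every $e(h')$. These span a
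dense subspace, so $G(h)=0$.
\end{proof}

\subsection{Making one hole}

\begin{lemma}\label{lem:hole}
There are $h,h'\in\cS$ and $c>0$ such that, for all large $n$,
\[
 \PP\big(|H_n(f+q*h')-H_n(f+q*h)|\ge c\big)\ge\tfrac12 .
\]
\end{lemma}

\begin{proof}
The covariance $K$ tends to zero at infinity, so it has no nonzero period and
attains its maximum $1$ only at the origin. Its Hessian there is
$-\Cov(\nabla f(0))$, which is negative definite. Choose an open ball
$\mathbb B\subset\Lambda_{1/2}$ centred at $0$ such that $x\cdot\nabla K(x)<0$
on $\mathbb B\setminus\{0\}$, and choose $a$ with
$\sup_{x\notin\mathbb B}K(x)<a<1$. Then $\{K=a\}$ is a radial graph over the
unit sphere, contained in $\mathbb B$.

For a large integer $N$, put
\[
 u=\log N,\qquad g=f+u\,\frac{K*\one_{\Lambda_{2N}}}{\int K},\qquad
 g'=g-\frac ua K .
\]
Both shifts have the form $q*h$ with $h\in\cS$, and both have $C^4(\R^d)$ norm
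at most $Cu$. Since $K\ge0$, we have $g\ge f$ and $g\ge g'$. Below, constants do
not depend on $N$ or $n$, and ``with high probability'' refers to events that do
not depend on $n$ and whose probability tends to one as $N\to\infty$.

\medskip\noindent\textbf{\textit{Step 1. Inside $\Lambda_N$.}}
By the Gaussian tails, $\|f\|_{C^1(\Lambda_N)}/u\to0$ in probability. Since $K$
and $\nabla K$ are integrable,
$\|K*\one_{\Lambda_{2N}}-\int K\|_{C^1(\Lambda_N)}\to0$. Hence
\[
 \Big\|\frac{g-\ell}u-1\Big\|_{C^1(\Lambda_N)}
 =\Big\|\frac{g'-\ell}u-\Big(1-\frac Ka\Big)\Big\|_{C^1(\Lambda_N)}
 \longrightarrow0\quad\text{in probability.}
\]
So, with high probability, $g>\ell$ on $\Lambda_N$ and $g'>\ell$ on
$\Lambda_N\setminus\mathbb B$. Moreover, by the implicit function theorem, the
hole $O=\Lambda_N\cap\{g'<\ell\}$ is the region inside a radial graph that is
$C^1$-close to $\{K=a\}$. Its volume and its boundary area are then at least
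some constant $c_0\in(0,1)$.

With high probability $\cE(f)$ also meets $\Lambda_N$. As $g\ge f$, this gives
$\Lambda_N\subseteq\cE(g)$.

\medskip\noindent\textbf{\textit{Step 2. Stability outside $\Lambda_N$.}}
Fix $\epsilon>0$ with $\beta-(d+2)\epsilon\ge3d$. If $w\notin I_N$, then
$u\le\log|w|$. For large $N$ we therefore have
$\|g-g'\|_{C^1(B_w)}\le|w|^{-\beta+\epsilon}$ and
$\PP(\|g\|_{C^2(B_w^+)}>|w|^\epsilon)\le C|w|^{-3d}$. By
Lemma~\ref{lem:prob}(a), every box $P\subseteq B_w$ satisfies
\begin{equation}\label{eq:outside}
 \PP\big((g,g')\text{ is not stable on }P\big)\le C|w|^{-3d}.
\end{equation}
In particular, with high probability $(g,g')$ is stable on every $B_w$ with
$w\notin I_N$.

\medskip\noindent\textbf{\textit{Step 3. No connection to infinity is lost.}}
On the events of Steps 1 and 2, we claim that
\begin{equation}\label{eq:same}
 \cE(g')=\cE(g)\cap\{g'\ge\ell\}.
\end{equation}
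Fill the hole by setting $\tilde g=\zeta g+(1-\zeta)g'$, where $0\le\zeta\le1$
is smooth, equals $1$ on $\mathbb B$ and is supported in $\Lambda_1$. Then
$\tilde g>\ell$ on $\Lambda_N$, and $\{\tilde g\ge\ell\}=\{g'\ge\ell\}\cup O$.
The pair $(g,\tilde g)$ is stable on every $B_w$, vacuously so for $w\in I_N$.
It is thus stable on every $\Lambda_n$, whose faces are unions of faces of unit
cubes. Lemma~\ref{lem:flow}(b) with $P=\Lambda_n$ and $n\to\infty$, together
with $\tilde g\le g$, gives $\cE(\tilde g)=\cE(g)\cap\{\tilde g\ge\ell\}$.

Stability also makes $\ell$ a regular value of $\tilde g$, so the components of
$\{\tilde g\ge\ell\}$ are path connected. Since $d\ge2$, a path crossing $O$ can
be rerouted along $\partial O$. Hence $\cE(g')=\cE(\tilde g)\setminus O$, which
proves \eqref{eq:same}.

\medskip\noindent\textbf{\textit{Step 4. The change in the functional.}}
On the same events, $\Lambda_N\cap\cE(g)=\Lambda_N$ and
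$\Lambda_N\cap\cE(g')=\Lambda_N\setminus O$. The latter set is homotopy
equivalent to a $(d-1)$-sphere. Thus $H_N(g')-H_N(g)$ equals
\[
 -\Vol(O),\qquad\mathcal H^{d-1}(\partial O),\qquad(-1)^{d-1}
\]
in the three cases, and its absolute value is at least $c_0$. Every box $P$ in
$\partial\Lambda_N$ has $\chi_P(g)=\chi_P(g')=1$. So Lemma~\ref{lem:slice}
gives, for $n>N$,
\[
 H_n(g')-H_n(g)=H_N(g')-H_N(g)
 +\sum_{w\in I_n\setminus I_N}\int\big(\chi_P(g')-\chi_P(g)\big)\,\nu_{n,w}(dP).
\]
By \eqref{eq:same} and Lemma~\ref{lem:flow}(a), the integrand vanishes whenever
$(g,g')$ is stable on $P$. For the Euler characteristic, the sum is therefore
zero by Step 2. For the volume and surface area, its absolute value is at most
\[
 T=\sum_{w\notin I_N}\int|\chi_P(g')-\chi_P(g)|\,
 \one\{(g,g')\text{ is not stable on }P\}\,|\nu_w|(dP).
\]
By the Cauchy--Schwarz inequality, Lemma~\ref{lem:prob}(b) and
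\eqref{eq:outside},
\[
 \E T\le Cu\sum_{w\notin I_N}|w|^{-3d/2}\le CN^{-d/2}\log N .
\]
Thus $T\le c_0/2$ with high probability. Fixing one sufficiently large $N$
proves the lemma with $c=c_0/2$.
\end{proof}

\end{document}
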